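\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Rep}{\operatorname{Rep}}
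\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Basic quasi-Hopf algebras in positive characteristic]{Basic quasi-Hopf algebras over cyclic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the ground field be algebraically closed of characteristic $p\geq5$, and let $m$ be prime to $6p$. We determine up to twist the finite dimensional basic quasi-Hopf algebras over $\Z_m$ whose generators have non-trivial self-braiding. The dimension may be divisible by $p$. Each algebra is obtained from a datum of finite Cartan type, an infinitesimal subgroup $\Gamma$ of the corresponding semisimple group which meets a fixed Borel subgroup trivially, and a 3-cocycle on $\Gamma$. In characteristic zero $\Gamma$ is trivial, and one recovers Angiono's classification.
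\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p\geq0$. A finite dimensional quasi-Hopf algebra $A$ is \emph{basic over a group $G$} if its simple modules have dimension one and form the group $G$ under tensor product. Twist classes of such algebras correspond to pointed finite tensor categories \cite[\S6.1]{EGNO}. The semisimple $A$-modules form a category $\cV=\mathrm{Vec}_G^\omega$, and the Hopf bimodule $\Rad A/\Rad^2A$ over $A/\Rad A$ corresponds to an object $V$ of the Drinfeld center $\cZ$ of $\cV$.

For $p=0$, Etingof and Gelaki classified these algebras when $G$ has prime order \cite{EG1}. Angiono \cite{A1} treated cyclic groups of order prime to $210$. He proved that $A$ is then twist equivalent to a radically graded algebra, which is the bosonization of the Nichols algebra $\cB(V)$. Graded algebras over abelian groups were later classified in \cite{AG,HLYY}, and their liftings are the subject of \cite[Question 3.1]{A2}.

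Less is known for $p>0$. There are results on Hopf algebras of rank one \cite{Sch} and on local quasi-Hopf algebras \cite[\S6]{EG2}. Xiong \cite{X} showed that pointed Hopf algebras over a fixed abelian group of odd order behave as in characteristic zero, if $p$ avoids a finite set and does not divide the dimension. When $p$ divides the dimension, the conclusion of Angiono's theorem is false (Example \ref{exa:radford}). In this paper we find the statement which replaces it.

\emph{Throughout, $p\neq2,3$, and $G$ is an abelian group whose order is prime to $6$ and non-zero in $\kk$.}

Each simple summand of $V$ lies in one degree $g\in G$, and $g$ acts on it by a scalar, its \emph{label}. We call $A$ \emph{regular} if no label equals $1$. This is automatic if $p=0$, and more generally if $\dim A\neq0$ in $\kk$.

For regular $A$ we shall see that $V$ is of finite Cartan type. Let $\Sigma$ be its root system, and let $N_\beta$ be the common order of the labels in the component containing the root $\beta$. Let $\bG$ be the simply connected semisimple group over $\kk$ with root system $\Sigma$, let $\g$ be its Lie algebra, and let $\bb\subset\g$ be the positive Borel subalgebra. The summands of $V$ generate a group $L$ of invertible objects of $\cZ$, which is a quotient of the root lattice. The Hopf algebra $\cO(\bG)$ is graded by the root lattice through conjugation. We push this grading to $L$ so that $\g_\beta$ has degree $N_\beta\beta$.

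A subgroup scheme $\Gamma\subset\bG$ is \emph{homogeneous} if its ideal is $L$-graded. We write $H^3(\Gamma,\Gm)_0$ for the cohomology of normalized cochains of degree zero. To a homogeneous infinitesimal $\Gamma$ and a class $\psi\in H^3(\Gamma,\Gm)_0$ we attach in \S\ref{ss:family} a basic quasi-Hopf algebra $A(V,\Gamma,\psi)$. It is the bosonization of a central extension of $\cB(V)$ by $\cO(\Gamma)$, and
$$\dim A(V,\Gamma,\psi)=|G|\cdot\dim\cO(\Gamma)\cdot\prod_{\beta\in\Sigma^+}N_\beta .$$

\begin{mainthm}\label{thm:main}
Let $A$ be a regular basic quasi-Hopf algebra over $G$. Then $V$ is of finite Cartan type. Suppose that $G$ is cyclic, or more generally that $\Sigma$ has no component $A_n$ with $p\mid n+1$. Then $A$ is twist equivalent to $A(V,\Gamma,\psi)$, where
\begin{enumerate}
\item $\Gamma\subset\bG$ is a homogeneous infinitesimal subgroup scheme such that $\Lie\Gamma\cap\bb=0$;
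\item $\psi\in H^3(\Gamma,\Gm)_0$.
\end{enumerate}
Conversely, for every such triple, $A(V,\Gamma,\psi)$ is regular with associated object $V$.
\end{mainthm}

The proof is completed in \S\ref{ss:proof}, where we also deduce the following.

\begin{maincor}\label{cor:main}
Let $\cC$ be a pointed finite tensor category whose group of invertible objects is $G=\Z_m$ and whose labels are different from $1$. Then $\cC\simeq\Rep A(V,\Gamma,\psi)$ for a triple as above. If the Frobenius--Perron dimension of $\cC$ is non-zero in $\kk$, the condition on the labels holds automatically and $\Gamma=1$.
\end{maincor}

For $p=0$ this contains the main theorem of \cite{A1}, and allows $5$ and $7$ to divide $m$.

We do not treat non-regular algebras; already for $G=1$ they include the group algebras of all finite $p$-groups. For the excluded components $A_n$ we prove only that $A$ comes from a central extension (Theorem \ref{thm:central}). As in \cite{A1}, the list may contain repetitions. The pair $(\Gamma,\psi)$ is a complete invariant of the extension of $\cB(V)$, but we do not compute how autoequivalences of $\Rep A(V,1,1)$ permute these pairs.

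Several ideas come from earlier work. The vanishing statements of Lemma \ref{lem:tor} have counterparts in characteristic zero in \cite{AAM,AKM}, and \cite{AAM} also works with coquasi-bialgebras in Yetter--Drinfeld categories. Treating a surviving relation as a new vertex of the Dynkin diagram is the method of \cite{AS}. Section \ref{sec:ext} is an infinitesimal version of the extension theory of \cite{ENO}. The appearance of $\bG$ there parallels the computation of autoequivalences for complex small quantum groups in \cite{DEN}.

In Section \ref{sec:prel} we replace $A$ by a local quasi-bialgebra in $\cZ$. Section \ref{sec:graded} deals with its associated graded algebra. In Section \ref{sec:lift} we show that every lifting is a central extension of $\cB(V)$, and in Section \ref{sec:ext} we classify these extensions. Section \ref{sec:cyclic} makes the result explicit for cyclic groups.

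\section{Preliminaries}\label{sec:prel}

\subsection{Quasi-bialgebras in the center.}
A \emph{quasi-bialgebra} in $\cZ$ is an algebra $R$ with a counital algebra map $\Delta:R\to R\ot R$ to the braided tensor product, a multiplicative counit $\varepsilon$ with kernel $R^+$, and an invertible $\Phi\in1+(R^+)^{\ot3}$, such that
\begin{align*}
(\id\ot\Delta)\Delta(a)&=\Phi\,(\Delta\ot\id)\Delta(a)\,\Phi^{-1},\\
(\id\ot\id\ot\Delta)(\Phi)\,(\Delta\ot\id\ot\id)(\Phi)&=(1\ot\Phi)\,(\id\ot\Delta\ot\id)(\Phi)\,(\Phi\ot1).
\end{align*}
Associators and twists are understood to be morphisms from the unit object of $\cZ$. The $R$-modules in $\cV$ form a monoidal category ${}_R\cV$, which twisting does not change.

We call $R$ \emph{local} if $R^+$ is nilpotent. Then every object of ${}_R\cV$ is an iterated extension of invertible objects. As the tensor product is exact, ${}_R\cV$ is rigid. So it is the module category of a basic quasi-Hopf algebra of dimension $|G|\dim R$, the \emph{bosonization} of $R$. Its associated object is $V=R^+/(R^+)^2$.

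\begin{prop}\label{prop:boson}
Every basic quasi-Hopf algebra $A$ over $G$ is twist equivalent to the bosonization of a local quasi-bialgebra $R$ in $\cZ$.
\end{prop}

\begin{proof}
Let $\cC=\Rep A$. Functors $\cC^n\to\cV$ which are exact in each variable are given by projective modules. So an isomorphism between the restrictions of two of them to $\cV^n$ extends to $\cC^n$. The extensions form a torsor under $1+I$, where $I$ is a nilpotent ideal of the endomorphism algebra. The group $1+I$ is filtered by vector spaces, on which powers of $G$ have no higher cohomology.

Choose an exact functor $F:\cC\to\cV$ which is the identity on $\cV$. Consider the triples $(g,h,\varphi)$, where $\varphi:F(g\ot X\ot h)\to g\ot F(X)\ot h$ is a natural isomorphism which is the identity for $X\in\cV$. Under composition they form an extension of $G\times G$ by a group $1+I$. This extension splits, and a splitting makes $F$ a $\cV$-bimodule functor. As $F$ is exact and faithful, it is monadic. Its monad is a bimodule endofunctor of $\cV$, hence is given by an algebra $R$ in $\cZ$. So $\cC\simeq{}_R\cV$ as bimodule categories.

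Now $F(X)\ot F(Y)$ and $F(X\ot Y)$ are $\cV$-balanced bimodule functors which agree on $\cV^2$. So $G^3$ acts on the torsor of isomorphisms $J$ between them which extend the identity, and there is a fixed point. This $J$ respects the balanced bimodule structures. After correcting it by the automorphisms $J_{-,\mathbf 1}$ and $J_{\mathbf 1,-}$ of $F$, we may assume that it is unital.

Let $W\in\cZ$. Call a natural transformation $W\ot X_1\ot\dots\ot X_n\to X_1\ot\dots\ot X_n$, for $X_i\in{}_R\cV$, \emph{compatible} if it commutes with tensoring by objects of $\cV$ at either end and with moving them between adjacent factors. The action of $R^{\ot n}$ gives a bijection
\begin{equation}\label{eq:rec}
\Hom_\cZ(W,R^{\ot n})\cong\{\text{compatible transformations}\}.
\end{equation}
Indeed, by naturality a transformation is determined by its values on the generators of the free modules $R\ot g_i$. Moving all $g_i$ to the right end reduces these values to one morphism $W\to R^{\ot n}$ in $\cV$. The condition at the left end says that this morphism lies in $\cZ$.

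Transport by $J$ the action of $R$ on $F(X\ot Y)$ and the associativity constraint of $\cC$. By \eqref{eq:rec} we obtain $\Delta$ and $\Phi$, and the unit object gives $\varepsilon$. The axioms follow from the injectivity of \eqref{eq:rec}. Finally $R^+$ kills all simple modules, so it is nilpotent.
\end{proof}

Restricting $F$ and $J$ to a tensor subcategory which contains $\cV$ gives a quotient of $R$.

\subsection{Nichols algebras of diagonal type.}
A pointed braided fusion category with group $L$ of odd order is equivalent to the category of $L$-graded vector spaces, braided by a symmetric bicharacter $\chi$ \cite[\S8.4]{EGNO}. This applies to the invertible objects of $\cZ$, whose number divides $|G|^2$. All groups $L$ below have order prime to $6$ and non-zero in $\kk$.

Let $W$ have a homogeneous basis $x_1,\dots,x_\theta$ with braiding matrix $(q_{ij})$. It is of \emph{finite Cartan type} if all $q_{ii}\neq1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix of finite type. We use the following facts, which hold in every characteristic.

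\begin{enumerate}
\item[(N1)] Suppose $\dim\cB(W)<\infty$. Then the integers
$$a_{ij}=-\min\{n\geq0:(1+q_{ii}+\dots+q_{ii}^n)(1-q_{ii}^nq_{ij}q_{ji})=0\},\qquad i\neq j,$$
exist, and the iterated reflections of $W$ form a finite Cartan graph \cite[Ch.~14, 15]{HS}. Some point of this graph has a Cartan matrix of finite type \cite[Thm.~4.2]{HV}.
\item[(N2)] If $W$ is of finite Cartan type, $\cB(W)$ has a basis of ordered monomials $\prod_{\beta\in\Sigma^+}x_\beta^{n_\beta}$ with $0\leq n_\beta<N_\beta$. Moreover $x_\beta^{N_\beta}=0$, and the braided commutator of two root vectors is a polynomial in the root vectors strictly between them \cite[\S4]{HY}.
\item[(N3)] A connected graded braided Hopf algebra $S$ is free over each graded Hopf subalgebra. If $S\to B$ is a graded Hopf quotient, then $S\cong S^{\mathrm{co}B}\ot B$ as a $B$-comodule, and also as an $S^{\mathrm{co}B}$-module. These are \cite[Thms.~4.4, 4.7]{MM}; their proofs do not use the symmetry of the braiding.
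\end{enumerate}

\begin{lem}\label{lem:cartan}
Suppose $\dim\cB(W)<\infty$. If $q_{ii}=1$, then $q_{ij}=1$ for all $j$. If all $q_{ii}\neq1$, then $W$ is of finite Cartan type.
\end{lem}

\begin{proof}
At the point given by (N1) we have $-a_{ij}\leq3$. For $n\leq 3$ the sum $1+q+\dots+q^n$ is non-zero, since $q$ has order prime to $6$ and $p\neq2,3$. So $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ at that point. Under this condition reflections preserve all $q_{ii}$ and $q_{ij}q_{ji}$, so it also holds for $W$. Finally $q_{ij}q_{ji}=q_{ij}^2$, and $q_{ij}$ has odd order.
\end{proof}

\begin{cor}\label{cor:cartan}
If $A$ is regular, then $V$ is a sum of invertible objects and is of finite Cartan type.
\end{cor}

\begin{proof}
Filter $R$ by the powers of $R^+$. Then $\gr R$ is a graded Hopf algebra generated by $V$, so it maps onto $\cB(V)$. A simple summand of $V$ of degree $g$ and label $q$ becomes a multiple of one invertible object in the center of $\mathrm{Vec}^\omega_{\langle g\rangle}$. If its dimension exceeded $1$, Lemma \ref{lem:cartan} would give $q^2=q^a$ with $a\in\{0,-1\}$, hence $q=1$. So all summands are invertible, and the lemma applies to $V$.
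\end{proof}

\section{Basic graded quasi-Hopf algebras}\label{sec:graded}

From now on $V$ is of finite Cartan type, its degrees generate $L$, and $B=\cB(V)$. We work with $L$-graded vector spaces. Let $\Lambda\subset L$ be the radical of $\chi$.

\subsection{Null weights.}
The algebra $B$ is graded by the root lattice $\Z^\theta$, whose elements we call \emph{weights}. A weight or a homogeneous element is \emph{null} if its degree in $L$ belongs to $\Lambda$. Null elements braid trivially with everything.

Distinct components of $\Sigma$ are orthogonal for $\chi$. On a component we have $\chi(\beta,\gamma)=\zeta^{(\beta,\gamma)}$, where short roots have square length $2$ and $\zeta$ has order $N_\beta\geq5$. So $\gamma$ is null if and only if $N_\eta$ divides $\langle\gamma,\eta^\vee\rangle$ for all roots $\eta$. In particular $N_\beta\beta$ is null.

\begin{lem}\label{lem:null}
Let $\beta,\beta',\beta''$ be distinct positive roots, and $\alpha,\alpha'$ distinct simple roots. None of the following weights is null:
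$$\beta,\qquad\beta+\beta',\qquad\beta+\beta'+\beta'',\qquad\alpha-\alpha',\qquad\beta+\beta'-\alpha .$$
\end{lem}

\begin{proof}
Let $\gamma$ be one of them. It is non-zero, and the long roots span each component. So $\langle\gamma,\eta^\vee\rangle\neq0$ for some positive long root $\eta$. Every positive root other than $\eta$ pairs with $\eta^\vee$ to $0$ or $\pm1$. Hence $|\langle\gamma,\eta^\vee\rangle|\leq4<N_\eta$.
\end{proof}

Put $\Tor_n=\Tor_n^B(\kk,\kk)$, and let $\Cotor^n$ be the cohomology of the cobar complex $((B^+)^{\ot n},\partial)$.

\begin{lem}\label{lem:tor}
Counted with multiplicity, the weights of $\Tor_2$ and of $\Cotor^2$ are among the $N_\beta\beta$ and the sums of two distinct positive roots. None of them differs from a simple root by a null weight. No weight of $\Tor_3$ or $\Cotor^3$ is null.
\end{lem}

\begin{proof}
By (N2), $B$ has a filtration whose associated graded algebra is a twisted tensor product of the algebras $\kk[x_\beta]/(x_\beta^{N_\beta})$; compare \cite{MPSW}. The groups $\Tor_0,\dots,\Tor_3$ of such a factor are lines of weights $0$, $\beta$, $N_\beta\beta$, $(N_\beta+1)\beta$, and $\Tor_\bullet$ is a subquotient of the tensor product over all $\beta$. This gives the weights of $\Tor_2$. It also shows that a weight of $\Tor_3$ is a sum of three distinct positive roots, or $N_\beta\beta$ plus a positive root. The dual of $B$ is a Nichols algebra with the same braiding matrix, so the same holds for $\Cotor^n$. Now apply Lemma \ref{lem:null}.
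\end{proof}

\subsection{Finite dimensional pre-Nichols algebras.}

\begin{prop}\label{prop:graded}
Let $S$ be a finite dimensional connected graded braided Hopf algebra generated by $S_1=V$, and let $K_0\subset S$ be the algebra of right $B$-coinvariants. Then all homogeneous elements of $K_0$ are null, and the left coaction of $B$ on $K_0$ is trivial.
\end{prop}

\begin{proof}
We prove the first claim by induction on $\dim S$. If $z\in S_d$ is non-zero, homogeneous and primitive, and $d\geq2$, then $\cB(V\oplus\kk z)$ is finite dimensional. Indeed, it is a quotient of the graded Hopf algebra associated with the filtration of $S$ by powers of $\kk\oplus V\oplus\kk z$. So Lemma \ref{lem:cartan} applies to $V\oplus\kk z$.

Assume $S\neq B$, and take a homogeneous $z\neq0$ of least degree in the kernel of $S\to B$. It is primitive, and its degree in $L$ comes from a weight of $\Tor_2$. Suppose that $z$ is not null. Then this weight is $\beta+\beta'$, and $V\oplus\kk z$ is of finite Cartan type by Lemma \ref{lem:cartan}. If $\alpha$ is the new simple root, $\beta+\beta'-\alpha$ maps to zero in $L$. This contradicts Lemma \ref{lem:null} for $V\oplus\kk z$.

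So $z$ is null, and $x_iz-zx_i$ is primitive. If it were non-zero, adjoining it to $V$ would give two simple roots with null difference, again contradicting Lemma \ref{lem:null}. Thus $\kk[z]$ is a central Hopf subalgebra. Let $K_0'$ be the coinvariants of $S/(z)$. By (N3), the Hilbert series of $K_0$ in $\Z[L][[t]]$ is the product of those of $\kk[z]$ and $K_0'$. This completes the induction.

The left coaction maps $K_0$ to $B\ot K_0$. Its component $K_0\to V\ot K_0$ vanishes, because simple roots are not null. The dual of $B$ is generated in degree one, so the coaction is trivial.
\end{proof}

\section{Liftings as central extensions}\label{sec:lift}

In this section $R$ is a local quasi-bialgebra with $R^+/(R^+)^2=V$, and $S=\gr R$.

\subsection{Projection onto the Nichols algebra.}

\begin{prop}\label{prop:proj}
After twisting $R$, there is a surjective algebra map $\pi:R\to B$, inducing the identity on $V$, such that $(\pi\ot\pi)\Delta=\Delta\pi$ and $\pi^{\ot3}(\Phi)=1$.
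\end{prop}

\begin{proof}
Start with any $L$-graded linear map $\pi:R\to B$ which lifts the projection $R\to\kk\oplus V$ and has $\pi(1)=1$. Consider the defects
$$\mu(a,b)=\pi(ab)-\pi(a)\pi(b),\qquad\delta=(\pi\ot\pi)\Delta-\Delta\pi,\qquad\phi=\pi^{\ot3}(\Phi)-1 .$$
Here \emph{degree} means the total degree in tensor powers of $B=\bigoplus_{n\geq0} B_n$. Suppose that the defects vanish in degrees $<d$, as they do for $d=2$. We shall make them vanish in degree $d$. This suffices, since $B$ is finite dimensional.

We compute modulo degrees $>d$. A defect occurring in some tensor factors can then be ignored whenever another factor lies in $B^+$.

Since $\Phi-1\in(R^+)^{\ot3}$, applying $\pi^{\ot4}$ to the pentagon gives $\partial\phi=0$. The weights of $\phi$ are null, so $\phi=\partial j$ by Lemma \ref{lem:tor}, with $j\in(B^+\ot B^+)_d$ of trivial $L$-degree. Lift $j$ to $\tilde j\in\sum_{0<a<d}(R^+)^a\ot(R^+)^{d-a}$ and twist by $1-\tilde j$. This changes neither $\mu$ nor $\delta$, and makes $\phi=0$.

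Now apply $\pi$ in all factors to the quasi-coassociativity and the multiplicativity of $\Delta$. For $a,b\in R^+$ we obtain
\begin{equation}\label{eq:defect}
\partial\delta(a)=0,\qquad\delta(ab)=1\ot\mu(a,b)-\Delta\mu(a,b)+\mu(a,b)\ot1=\partial\mu(a,b).
\end{equation}
So $\delta$ induces an $L$-graded map $V\to\Cotor^2$, which is zero by Lemma \ref{lem:tor}. Hence $\delta=\partial h$ for an $L$-graded map $h:R^+\to B_d$. Replacing $\pi$ by $\pi-h$ on $R^+$ makes $\delta=0$ and keeps $\phi=0$. By \eqref{eq:defect}, the new $\mu(a,b)$ is primitive of degree $d\geq2$ in a Nichols algebra, so it vanishes.
\end{proof}

\subsection{The central subalgebra.}

\begin{defn}
Let $\Gamma$ be an infinitesimal group scheme such that $K=\cO(\Gamma)$ is a $\Lambda$-graded Hopf algebra. An \emph{extension of $B$ by $\Gamma$} is a quasi-bialgebra $R$ which contains $K$ as a central subalgebra, compatibly with $\Delta$ and $\varepsilon$, and is free over $K$, together with an identification $R/K^+R=B$ under which $\Phi$ becomes $1$. Two extensions are \emph{equivalent} if they are related by a $K$-algebra isomorphism and a twist which become trivial on $B$.
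\end{defn}

\begin{thm}\label{thm:central}
Every regular basic quasi-Hopf algebra over $G$ is twist equivalent to the bosonization of an extension of $\cB(V)$ by an infinitesimal group scheme.
\end{thm}

\begin{proof}
Take $R$ from Proposition \ref{prop:boson} and, using Corollary \ref{cor:cartan}, $\pi$ from Proposition \ref{prop:proj}. Put $\lambda=(\pi\ot\id)\Delta$ and $\rho=(\id\ot\pi)\Delta$. Leading terms are taken with respect to the powers of the augmentation ideals.

\emph{Step 1: the subalgebra.} The map $\rho$ is a coaction up to conjugation by $\Theta=(\id\ot\pi\ot\pi)(\Phi)$. By the pentagon, the leading term of $\Theta-1$ is a 2-cocycle in the cobar complex $S\ot(B^+)^{\ot\bullet}$. By (N3) this complex is exact in positive degrees. For $J\in1+R^+\ot B^+$ we can replace $(\rho,\Theta)$ by
$$\bigl(J\rho J^{-1},\ (\id\ot\Delta)(J)\,\Theta\,(\rho\ot\id)(J^{-1})\,(J^{-1}\ot1)\bigr),$$
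and so remove the leading term. Repeating this, we find a conjugate $\rho'$ of $\rho$ which is a coaction.

The cobar complex of $(R,\rho')$ is filtered, and its associated graded complex is that of $S$. So it is exact in positive degrees, and the algebra $K$ of $\rho'$-coinvariants has $\gr K=K_0$. By Proposition \ref{prop:graded}, $K$ is $\Lambda$-graded. By (N3), $R$ is free of rank $\dim B$ over $K$.

\emph{Step 2: $K$ is central.} The 1-cocycles $1\ot x_i$ are coboundaries, so there are homogeneous $\tilde x_i\in R$ with $\rho'(\tilde x_i)=\tilde x_i\ot1+1\ot x_i$. They lift a basis of $V$, hence generate $R$. For homogeneous $c\in K$, the element $\tilde x_ic-c\tilde x_i$ is coinvariant and its degree is not in $\Lambda$, so it is zero. Thus $K$ is central. It follows that $\rho(c)=c\ot1$. Hence $\pi(K^+)=0$, and $R/K^+R=B$ by dimension.

\emph{Step 3: $\lambda(c)=1\ot c$ for homogeneous $c\in K$.} Suppose that $y=\lambda(c)-1\ot c$ is non-zero, with leading term $\bar y$. Apply $\pi\ot\id\ot\pi$ and $\pi\ot\pi\ot\id$ to the quasi-coassociativity of $\Delta(c)$. Conjugation by an image of $\Phi$ fixes central elements and does not change leading terms, so
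$$(\id\ot\rho)\bar y=\bar y\ot1,\qquad(\Delta\ot\id)\bar y=1\ot\bar y+(\id\ot\lambda)\bar y .$$
The first equation gives $\bar y\in B\ot K_0$. As $\lambda$ is trivial on $K_0$, the second says that the first tensor factor is primitive, so $\bar y\in V\ot K_0$. This is impossible, because $\bar y$ is null.

\emph{Step 4: $\Delta(K)\subset K\ot K$.} Otherwise write $\Delta(c)=e+y$, where $e\in K\ot K$ and $y\neq0$ lies as deep as possible in the filtration. Apply $\id\ot\id\ot\pi$ and $\id\ot\pi\ot\id$ to quasi-coassociativity. By Steps 2 and 3 the terms involving $e$ cancel, and we get
$$(\id\ot\rho)\bar y=\bar y\ot1,\qquad(\rho\ot\id)\bar y=(\id\ot\lambda)\bar y .$$
The first equation gives $\bar y\in S\ot K_0$, and then the second gives $\bar y\in K_0\ot K_0=\gr(K\ot K)$. This contradicts the choice of $y$.

Since $K^{\ot3}$ commutes with $\Phi$, the coproduct of $K$ is coassociative. So $K$ is a finite dimensional local commutative bialgebra with trivial braiding. It is therefore the function algebra of an infinitesimal group scheme.
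\end{proof}

\section{Classification of the extensions}\label{sec:ext}

Until \S\ref{ss:proof} we assume that $p>0$ and that $\Sigma$ has no component $A_n$ with $p\mid n+1$. Then the factors of $\bG$ have simple Lie algebras.

\subsection{Deformations of the regular bicomodule.}
A \emph{base} is a finite dimensional commutative local $\Lambda$-graded algebra $K$, with maximal ideal $K^+$. Over a base, algebras are $L$-graded and $K$-free, tensor products are taken over $K$, and $B$ stands for $B\ot K$. A \emph{special unit} is an element of degree $0\in L$ which is congruent to $1$ modulo $K^+$. It is a \emph{scalar} if it lies in $K$.

\begin{defn}
A \emph{bicomodule} over $K$ is an algebra $M$ with $M/K^+M=B$, together with algebra maps $\lambda:M\to B\ot M$ and $\rho:M\to M\ot B$ which reduce to $\Delta$, and special units in $B\ot B\ot M$, $B\ot M\ot B$ and $M\ot B\ot B$, called associators. These data, with $\Delta$ and the trivial associator on $B$, must satisfy the quasi-bialgebra axioms in all tensor products with exactly one factor $M$.

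Let $D:M_0\to M_1\ot\dots\ot M_n$ be an algebra map, where the $M_i$ are bicomodules, and suppose that $D$ reduces to the iterated coproduct. For $0\leq t\leq n$ there are two maps
$$M_0\to M_1\ot\dots\ot M_t\ot B\ot M_{t+1}\ot\dots\ot M_n,$$
given by $D$ followed by the right coaction of $M_t$ or the left coaction of $M_{t+1}$. For $t=0$ or $n$, the missing coaction is replaced by that of $M_0$, applied before $D$. A \emph{balanced map} is such a $D$ with special units $\Xi_0,\dots,\Xi_n$ which conjugate one of these two maps into the other, become $1$ under the counit of $B$, and are coherent in the following sense. Inserting copies of $B$ at places $s\leq t$ gives a square of maps if $s<t$ and a triangle if $s=t$. Its vertices are well defined up to the associators, its edges are induced by $\Xi_s$ and $\Xi_t$, and it must commute.

An \emph{isomorphism} of balanced maps is a special unit of $M_1\ot\dots\ot M_n$ which transforms $(D,\Xi_t)$ into $(D',\Xi'_t)$.
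\end{defn}

These are the axioms for bimodule categories, balanced bimodule functors and their isomorphisms \cite[\S3]{ENO}, written for categories of modules. In particular balanced maps can be composed. Those with $n=1$ are invertible, and we call them \emph{equivalences}. Let $\cP(K)$, or $\cP_V(K)$, be the set of equivalence classes of bicomodules over $K$.

Let $R$ be an extension of $B$ by $\Gamma$. Projecting a factor of $R^{\ot n}$ to $B$ amounts to setting a coordinate of $\Gamma^n$ equal to $1$. Sorted by the number of factors which are not projected, the axioms of $R$ read as follows.
\begin{enumerate}
\item[(E1)] $R$ is a bicomodule over $\cO(\Gamma)$.
\item[(E2)] $\Delta$, with the three projections of $\Phi$, is a balanced map $\mathrm{mult}^*R\to\mathrm{pr}_1^*R\ot\mathrm{pr}_2^*R$ over $\cO(\Gamma^2)$.
\item[(E3)] $\Phi$ is an isomorphism from $(\Delta\ot\id)\Delta$ to $(\id\ot\Delta)\Delta$ over $\cO(\Gamma^3)$.
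\item[(E4)] The pentagon holds over $\cO(\Gamma^4)$.
\end{enumerate}

We now introduce the deformation complexes, which are variants of that of \cite{GS}. Let $C_n$ be the normalized total complex of the spaces of maps of null weight
$$B^{\ot i}\longrightarrow B^{\ot j_0}\ot\underline B\ot B^{\ot j_1}\ot\dots\ot\underline B\ot B^{\ot j_n},$$
placed in degree $i+j_0+\dots+j_n$. There are $n$ underlined copies of $B$. In the direction $i$ the differential is that of Hochschild, with the diagonal actions on the target. In the direction $j_t$ it is the cobar differential, whose outer faces are the coactions of the adjacent underlined factors. At the two ends of the tensor product one uses the diagonal coactions on the source instead. Put $H^s=H^s(C_1)$.

\begin{lem}\label{lem:coh}
The map $C_1\to C_n$ given by the iterated coproduct of $\underline B$ is a quasi-isomorphism. We have $H^0=\kk$, $H^1=H^3=0$ and $\dim H^2\leq\dim\g$. The map $H^2\to\Ext_B^2(\kk,\kk)$, given by $\varepsilon$ on the component $j_0=j_1=0$, is injective in negative weights and zero in the others.
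\end{lem}

\begin{proof}
The first claim holds because $\underline B\ot B^{\ot\bullet}\ot\underline B$ is a resolution of $B$.

Filter $C_1$ by the total degree of the arguments. In the associated graded complex the actions on the target and the coactions on the source become trivial, so its cohomology is $\bigoplus_{i,j}\Hom(\Tor_i,\Cotor^j)$ in null weights. By Lemmas \ref{lem:null} and \ref{lem:tor}, this is $\kk$ for $i+j=0$ and vanishes for $i+j=1,3$. For $(i,j)=(2,0)$ and $(0,2)$ it has only the weights $-N_\beta\beta$ and $N_\beta\beta$ respectively, each at most once. For $(1,1)$ it has the weight $0$ with multiplicity $\theta$. This gives the claims on $H^s$.

On the cohomology of the graded complex, the last map is the projection onto $j=0$. So the kernel of the corresponding surjection of complexes has no second cohomology of negative weight. All weights of $\Ext^2_B(\kk,\kk)$ are negative.
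\end{proof}

\begin{lem}\label{lem:def}
Let $K$ be a base, and $I\subset K^+$ a graded ideal with $IK^+=0$.
\begin{enumerate}
\item[(a)] The map $\cP(K)\to\cP(K/I)$ is onto, and its fibers are torsors under $(H^2\ot I)_0$.
\item[(b)] Any bicomodules $M_1,\dots,M_n$ admit a balanced map $M_0\to M_1\ot\dots\ot M_n$, and the class of $M_0$ is unique.
\item[(c)] Two balanced maps with the same source and target are isomorphic, by an isomorphism which is unique up to a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
The six components of $C_1$ in degree $2$ are the variations of the product, the two coactions and the three associators. The ten components in degree $3$ correspond to the axioms: associativity, two multiplicativity conditions, three coassociativity conditions and four pentagons. Likewise, the components of $C_n$ in degrees $0$, $1$, $2$ correspond to isomorphisms, to the data $(D,\Xi_t)$, and to their axioms. The differentials are the linearizations of these axioms.

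So, as in \cite{GS}, if a structure over $K/I$ is lifted to $K$ as a collection of normalized linear maps, its defect is a cocycle with coefficients in $I$. Changing the lift by a cochain changes the defect by the coboundary of that cochain. Linear isomorphisms and special units always lift from $K/I$ to $K$, so structures which are equivalent modulo $I$ may be assumed equal modulo $I$. We now use induction on $\dim K$.

(c) We may assume that the two maps agree modulo $I$. They then differ by a 1-cocycle, and $H^1(C_n)=0$. After division by a scalar, an automorphism is congruent to $1$ modulo $I$. It is then $1$ plus a 0-cocycle, and $H^0(C_n)=\kk$.

(a) Lifts exist because $H^3=0$. Up to equivalences which are trivial modulo $I$, they form a torsor under $(H^2\ot I)_0$. By (c), any equivalence between two lifts is isomorphic to one of this kind.

(b) Take $\bar M_0$ and $\bar D$ over $K/I$, and lift $\bar M_0$ to $M_0$. The obstruction to lifting $\bar D$ lies in $(H^2(C_n)\ot I)_0$. Changing $M_0$ by a class in $(H^2\ot I)_0$ changes the obstruction by the image of that class under $C_1\to C_n$. By Lemma \ref{lem:coh}, the obstruction vanishes for exactly one class of lifts. This proves existence. It also proves uniqueness, since $(\bar M_0,\bar D)$ is unique by induction and (c).
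\end{proof}

By (b), the rule $[M_1][M_2]=[M_0]$ makes $\cP$ a functor in monoids with unit $[B]$. All choices in the lemma can be made compatibly along a tower of quotients, so we may also use it over complete local rings. It remains valid if $L$ is enlarged by elements orthogonal to the degrees of $V$.

\subsection{The formal group.}
Let $\hG$ be the completion of $\bG$ at the identity, and $\bG_r$ the $r$-th Frobenius kernel. Points with values in a base are always graded algebra maps. A bicomodule over $\cO(\hG)$ or $\cO(\bG_r)$ has a \emph{tangent map} $\tau:\g\to H^2$, obtained by differentiating its structure constants.

\begin{prop}\label{prop:group}
There is a bicomodule $\widehat M$ over $\cO(\hG)$ such that pullback is an isomorphism of monoids $\hG(K)\to\cP(K)$ for every base $K$. Its tangent map is bijective. It sends $\g_\beta$ to the weight $N_\beta\beta$ and the Cartan subalgebra to the weight $0$.
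\end{prop}

\begin{proof}
\emph{Step 1: reductions.} Suppose that $V=V_1\oplus V_2$ with orthogonal summands. Tensor product gives a homomorphism
\begin{equation}\label{eq:kunneth}
\cP_{V_1}\times\cP_{V_2}\longrightarrow\cP_V .
\end{equation}
A weight is null if and only if its two parts are null. So the multicosimplicial space defining $C_1$ for $V$ is the degreewise tensor product of those for $V_1$ and $V_2$. As $H^0=\kk$ and $H^1=0$, the K\"unneth formula shows that \eqref{eq:kunneth} is bijective on $H^2$. By Lemma \ref{lem:def}(a) it is an isomorphism.

We may therefore assume that $\Sigma$ is irreducible, and write $N=N_\beta$. Gradings can be pushed forward, so we may also assume that $L=\Z^\theta/n\Z^\theta$, with $n$ a large power of $|G|$. We take $n$ so large that $0$ and the $N\beta$, $\beta\in\Sigma$, are distinct in $L$. The assertion on weights is then automatic, because $\tau$ is $L$-graded.

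\emph{Step 2: a homomorphism $\bG_r\to\cP$.} We use the Frobenius--Lusztig kernel $U_r$ over $\kk$ at a root of unity of order $N$ \cite{Lu}, \cite[\S1]{Dr}. It is a Hopf algebra of dimension $(Np^r)^{\dim\g}$, graded by the root lattice. It is generated by group-likes $\kappa_i$ of order $N$ and divided powers $E_i^{(a)},F_i^{(a)}$ with $a<Np^r$. The small quantum group $\mathfrak u$ is a normal Hopf subalgebra, and the quantum Frobenius map $\mathrm{Fr}$ identifies the quotient with $\cO(\bG_r)^*$.

The map $\mathrm{Fr}$ sends $\kappa_i$ to $1$ and kills the divided powers with $N\nmid a$. The coproduct formulas for the generators then give $(\id\ot\mathrm{Fr})\Delta=(\id\ot\mathrm{Fr})\Delta^{\mathrm{op}}$. So $K=\cO(\bG_r)$ is a central Hopf subalgebra of $U_r^*$, with quotient $\mathfrak u^*$. Since $\mathfrak u$ is pointed, $U_r^*$ is basic.

Apply Proposition \ref{prop:boson} to the category of $U_r^*$-modules graded by $\Z^\theta/n\Z^\theta$, and let $R$ be the result. Homogeneous elements of $K$ act by natural module maps which shift the grading, and they act on tensor products through $\Delta_K$. By \eqref{eq:rec} they define a central subalgebra $K\subset R$, compatible with the coproducts.

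The quotient $R/K^+R$ corresponds to graded $\mathfrak u^*$-modules and has dimension $N^{2|\Sigma^+|}$. Its space of generators is the orthogonal sum of two spaces of Cartan type $\Sigma$, dual to the $F_i$ and to the $E_i$. We choose the root of unity so that the first has the labels of $V$, and call the second $V'$. The degrees of the first space generate a copy of $L$, so we identify it with $V$. Since $\kappa_i^N=1$, the algebra $K$ receives the prescribed grading.

By Proposition \ref{prop:proj} and a dimension count, $R/K^+R=\cB(V\oplus V')$ after a twist, which we lift to $R$. Also $\dim R=\dim K\cdot\dim R/K^+R$, so $R$ is free over $K$. Thus $R$ is an extension of $\cB(V\oplus V')$ by $\bG_r$. By (E1), (E2) and \eqref{eq:kunneth} it defines a homomorphism $\bG_r\to\cP_V\times\cP_{V'}$. Let $\tau$ be the tangent map of the first component.

\emph{Step 3: $\tau$ is bijective.} Let $X,Y\in\g$ be homogeneous, with $\tau(X)=0$. Over $\kk[s,t]/(s^2,t^2)$, suitably graded, the point $1+sX$ has trivial image in $\cP_V$. Hence so does its commutator $1+st[X,Y]$ with $1+tY$. By Lemma \ref{lem:def}(a), $\tau[X,Y]=0$. So $\ker\tau$ is an ideal of the simple Lie algebra $\g$. As $\dim H^2\leq\dim\g$, it suffices to show that $\tau\neq0$.

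Fix $i$. The $\kappa_j$ and the $F_i^{(a)}$ generate a Hopf subalgebra of $U_r$ whose dual is generated over its semisimple part by one nilpotent element. The corresponding quotient of $R$ is $\kk[x]/(x^{Np^r})$, where $x$ has the degree of $x_i$. As $K^+$ is null, it maps into $(x^N)$. So $R/(K^+)^2R$ maps onto $\kk[x]/(x^{2N})$, and any homogeneous lift of $x_i$ maps to $x$ times a unit.

If $\tau=0$, the first tensor factor of the bicomodule $R/(K^+)^2R$ is the trivial deformation of $\cB(V)$. Then $x_i$ has a homogeneous lift whose $N$-th power is zero, a contradiction.

\emph{Step 4: passage to the limit.} Say that a base $K$ has height $\leq r$ if $c^{p^r}=0$ for all $c\in K^+$. Then $\hG(K)=\bG_r(K)$. By Step 3, Lemma \ref{lem:def}(a) and the smoothness of $\bG$, the functors in monoids $\hG$ and $\cP$ are isomorphic on bases of height $\leq r$.

The set $X_r$ of all such isomorphisms is a torsor under the algebraic group of graded Hopf automorphisms of $\cO(\bG_r)$. The images of the $X_s$ in $X_r$, for $s\geq r$, form a decreasing sequence of cosets of closed subgroups, so they stabilize. Hence $\varprojlim X_r$ is non-empty, and any of its elements gives $\widehat M$.
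\end{proof}

\subsection{The quasi-Hopf algebras $A(V,\Gamma,\psi)$.}\label{ss:family}
The next lemma removes the obstruction to the pentagon.

\begin{lem}\label{lem:acyclic}
Let $\cO_n=\cO(\hG^n)$. The complex of multiplicative cochains $1+\cO_\bullet^+$ is acyclic. So is its subcomplex of normalized cochains of degree zero.
\end{lem}

\begin{proof}
For a finite dimensional $\bG$-module $W$ we have $H^n(\bG,W)=\varprojlim H^n(\bG_r,W)$ by \cite[II.4.12]{J}. The right side is the cohomology of the cochain complex $\cO_\bullet\ot W$, since the complexes for the $\bG_r$ are finite dimensional in each degree. By \cite[II.4.13]{J}, $H^{>0}(\bG,\kk)=0$ and $H^\bullet(\bG,\g^*)=0$; here $\g^*$ is a sum of non-trivial induced modules.

Let $\Omega_n$ be the module of continuous 1-forms on $\hG^n=\hG\backslash\hG^{n+1}$. As in \cite{Bo}, contract the invariant forms on $\hG^{n+1}$ with the vector fields of the diagonal action. This gives an exact sequence of cosimplicial spaces
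$$0\to\Omega_n\to\cO_n\ot\g^*\ot\kk^{n+1}\to\cO_n\ot\g^*\to0 .$$
The last term computes $H^\bullet(\bG,\g^*)=0$. Written with left invariant forms, the middle term is a degreewise tensor product with the acyclic cosimplicial space $\kk^{\bullet+1}$. So $\Omega_\bullet$ is acyclic.

The $p$-th power map on $\cO_\bullet$ is injective, has cokernel $d\cO_\bullet$, and is bijective on $H^0=\kk$. So $d\cO_\bullet$ and $\Omega_\bullet/d\cO_\bullet$ are acyclic. Cartier's theorem on logarithmic forms (see \cite[0.2]{Il}) gives functorial exact sequences
$$0\to(1+\cO_n^+)/(1+\cO_n^+)^p\xrightarrow{\ d\log\ }\Omega_n\xrightarrow{\ 1-C^{-1}\ }\Omega_n/d\cO_n\to0,$$
where $C^{-1}(a\,dt)=a^pt^{p-1}dt$. The last map is onto because, in coordinates, this formula is topologically nilpotent. So the first term is acyclic too.

Every multiplicative cocycle is therefore a coboundary times $u^p$ for some $u$. Since $1+\cO_n^+$ has no $p$-torsion, $u$ is again a cocycle. Iterating, we write the cocycle as the coboundary of a convergent product $\prod_iv_i^{p^i}$.

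The cochains of degree zero are the invariants of the character group of $L$, whose order is prime to $p$. So they form a direct summand. Normalization does not change cohomology.
\end{proof}

\begin{prop}\label{prop:universal}
The bicomodule $\widehat M$ underlies a complete extension $\widehat R$ of $B$ by $\hG$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:group} there is a balanced map $(\Delta,\Xi_0,\Xi_1,\Xi_2)$ over $\hG^2$ as in (E2). Over the two axes, the coactions of $\widehat M$ with its associators are also balanced maps. By Lemma \ref{lem:def}(c), we may conjugate $\Delta$ so that it restricts to them.

The same lemma gives an isomorphism $\Phi$ as in (E3). On each coordinate plane of $\hG^3$ the corresponding $\Xi_t$ is another such isomorphism, by coherence. The ratios are scalars which agree on the axes, so they extend to a scalar on $\hG^3$. Dividing by it, we arrange that $\Phi$ restricts to the $\Xi_t$. Now (E1)--(E3) hold.

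The two sides of the pentagon are isomorphisms between the same balanced maps, so their ratio is a scalar $o\in1+\cO_4^+$. By (E3) it equals $1$ on the coordinate hyperplanes. It is a cocycle, because its six faces in $\cO_5$ are the defects of the six pentagons of the associahedron on five factors, whose three squares commute by naturality; compare \cite[\S8]{ENO}. By Lemma \ref{lem:acyclic}, we obtain (E4) after multiplying $\Phi$ by a normalized scalar.
\end{proof}

Fix $\widehat R$. Let $\Gamma$ be infinitesimal, $f:\Gamma\to\bG$ a graded homomorphism, and $\psi$ a normalized 3-cocycle of degree zero on $\Gamma$. Define
$$R(f,\psi)=\widehat R\ot_{\cO(\hG)}\cO(\Gamma),\qquad\text{with associator }\psi\Phi .$$
If $f$ is the inclusion of a homogeneous subgroup, we let $A(V,\Gamma,\psi)$ be the bosonization of $R(f,\psi)$. Its dimension is given by (N2).

\begin{thm}\label{thm:ext}
The assignment $(f,\psi)\mapsto R(f,\psi)$ is a bijection from pairs consisting of a graded homomorphism $f:\Gamma\to\bG$ and a class in $H^3(\Gamma,\Gm)_0$ to equivalence classes of extensions of $B$ by $\Gamma$.
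\end{thm}

\begin{proof}
Let $R$ be an extension. By (E1) and Proposition \ref{prop:group}, its bicomodule is equivalent to $f^*\widehat M$ for a unique $f\in\hG(\cO(\Gamma))$. By (E2), $f$ is a homomorphism. It depends only on the equivalence class of $R$.

An equivalence of bicomodules consists of an algebra isomorphism and special units in $B\ot R$ and $R\ot B$. Lift these two units to a twist in $R\ot R$. After twisting, we may assume that $R$ and $R(f,1)$ are the same bicomodule.

By Lemma \ref{lem:def}(c), their balanced maps (E2) are related by an isomorphism $J$. It is scalar on the axes, and we rescale it to be $1$ there. After twisting by $J$ the balanced maps coincide. By (E3) and Lemma \ref{lem:def}(c), the associators then differ by a normalized scalar $\psi$, which is a cocycle by (E4). So $R$ is equivalent to $R(f,\psi)$.

Scalar twists change $\psi$ by arbitrary coboundaries. Conversely, let $(\varphi,J)$ be an equivalence from $R(f,\psi)$ to $R(f,\psi')$. It induces a self-equivalence of the bicomodule, which is conjugation by a special unit $u$ by Lemma \ref{lem:def}(c). Conjugation by $u$ and the twist $(u\ot u)\Delta(u^{-1})$ together define a self-equivalence of the extension. So we may assume that $\varphi=\id$ and that $J=1$ on the axes. Then $J$ is an automorphism of the balanced map (E2), hence a scalar, and $\psi'/\psi$ is its coboundary.
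\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}.}\label{ss:proof}
Let $A$ be regular. By Corollary \ref{cor:cartan}, $V$ is of finite Cartan type. For cyclic $G$, the condition on the components $A_n$ is checked in Lemma \ref{lem:cyclic} below. By Theorem \ref{thm:central}, $A$ comes from an extension $R$ of $B$ by an infinitesimal group $\Gamma$. If $p=0$, then $\Gamma=1$ and $R=B$; in this case $A(V,1,1)$ means the bosonization of $B$, and we are done.

If $p>0$, we may take $R=R(f,\psi)$ by Theorem \ref{thm:ext}. It remains to decide when the bosonization of $R(f,\psi)$ is regular. The kernel of $R^+/(R^+)^2\to V$ is spanned by null elements, whose label is $1$. So regularity means that $R$ has no non-zero $\varepsilon$-derivation $R\to\kk$ of null degree.

As $B$ has no such derivation, one of $R$ is determined by its restriction $X\in\Lie\Gamma$ to $\cO(\Gamma)$. A homogeneous $X$ extends to $R$ exactly when the augmentation of $B$ extends to the first order deformation of the algebra $B$ in the direction $X$. This means that $\tau(df(X))$ maps to zero in $\Ext^2_B(\kk,\kk)$. By Lemma \ref{lem:coh} and Proposition \ref{prop:group}, it is equivalent to $df(X)\in\bb$.

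So regularity is equivalent to $(df)^{-1}(\bb)=0$. Since $\Gamma$ is infinitesimal, this says that $f$ is a closed embedding and $\Lie\Gamma\cap\bb=0$. This proves both directions of Theorem \ref{thm:main}, and the first part of the corollary.

Finally, let $W$ be a simple summand of $V$ with label $1$. Its Nichols algebra is a quotient of $\gr R$. It is infinite dimensional if $p=0$, and has dimension $p^{\dim W}$ otherwise. By (N3), no such $W$ exists when $\dim A\neq0$ in $\kk$. In that case also $\Gamma=1$, because $\dim\cO(\Gamma)$ divides $\dim A$, and a non-trivial infinitesimal group has order divisible by $p$. \qed

\section{Explicit description over cyclic groups}\label{sec:cyclic}

\subsection{The groups which occur.}

\begin{lem}\label{lem:cyclic}
If $G$ is cyclic, each component of $\Sigma$ has rank at most $2$. So $\bG$ is a product of groups $SL_2$, $SL_3$, $Sp_4$, $G_2$, and there is no component $A_n$ with $p\mid n+1$.
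\end{lem}

\begin{proof}
The group of invertible objects of $\cZ$ is an extension of cyclic groups, so its subgroups are generated by two elements. Fix a component, with labels of order $N$, and a prime $\ell\mid N$. The form $\chi^{N/\ell}$ shows that the symmetrized Cartan matrix of the component has rank at most $2$ modulo $\ell$. A connected diagram with three or more vertices contains $A_3$, $B_3$ or $C_3$. Their determinants are powers of $2$, while $\ell\geq5$.
\end{proof}

The possible $V$ are determined by congruences which do not involve the characteristic. For groups of prime power order they are listed in \cite[\S5]{A1}.

\subsection{Groups of prime order.}

\begin{cor}
Let $p>0$, and let $A$ be regular and non-semisimple over $\Z_\ell$, where $\ell$ is prime and $\omega$ is non-trivial. Then $\dim V=1$, and $A$ is twist equivalent to an algebra $A(V,\Gamma,\psi)$ of dimension $\ell^3p^r$. Here $\Gamma\subset SL_2$ is isomorphic to $\alpha_{p^r}$ or $\mu_{p^r}$ for some $r\geq0$, and $\psi\in H^3(\Gamma,\Gm)$. All these groups and classes occur.
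\end{cor}

\begin{proof}
The invertible objects of $\cZ$ form a cyclic group of order $\ell^2$ with a non-degenerate form. Those with label $\neq1$ are its generators. As in Lemma \ref{lem:cyclic}, the symmetrized Cartan matrix has rank at most $1$ modulo $\ell$. So $\dim V=1$, $N=\ell^2$, and the grading of $SL_2$ is trivial.

If $\Gamma\neq1$, then $\Lie\Gamma$ is a line outside $\bb$, and $\Gamma$ normalizes it. If the line is semisimple, $\Gamma$ lies in a torus. If it is nilpotent, $\Gamma$ lies in a Borel subgroup, so it is the semidirect product of a unipotent and a diagonalizable group. The second factor has zero Lie algebra, hence $\Gamma\subset\mathbb G_a$. Both kinds of lines exist outside $\bb$.
\end{proof}

For $r=0$ these are the algebras of dimension $\ell^3$ constructed by Gelaki \cite{Ge}. We close with two examples in which $\omega$ is trivial. The grading of $\bG$ is then trivial as well, since $L$ has exponent $\ell$.

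\begin{exa}\label{exa:radford}
Let $q$ have order $\ell$, and consider Radford's Hopf algebra
$$A=\kk\langle g,x\rangle/(g^{\ell p}-1,\ gx-qxg,\ x^\ell-1+g^\ell),$$
where $g$ is group-like and $\Delta(x)=x\ot1+g\ot x$. In characteristic $p$ the element $x$ is nilpotent and generates the radical. So $A$ is basic over $\Z_\ell$ and regular. The element $g^\ell$ is a central group-like of order $p$, and it generates a copy of $\cO(\mu_p)$. The Hopf algebra $\gr A=\kk[x]/(x^{\ell p})\#\kk\Z_\ell$ has no group-like of order $p$. Twisting preserves central group-likes, so $A$ is not twist equivalent to $\gr A$. Hence it is not twist equivalent to any radically graded quasi-Hopf algebra.
\end{exa}

\begin{exa}
If $\ell\equiv1\pmod3$, there is a $V$ of type $A_2$ over $\Z_\ell$ \cite[\S5.1]{A1}. No non-zero antisymmetric matrix is upper triangular, so the Frobenius kernels of $SO_3\subset SL_3$ satisfy the conditions of Theorem \ref{thm:main}. They give regular basic quasi-Hopf algebras of dimension $\ell^4p^{3r}$ for which $\Gamma$ is not solvable.
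\end{exa}

\end{document}
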